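\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\kn}{K3^{[n]}}
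\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Moduli spaces of vector bundles on $K3^{[n]}$-type manifolds]
{A short construction of moduli spaces of vector bundles on
$K3^{[n]}$-type IHS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bignami, Buelli, Mac\'ias Tarr\'io, Vacca and Zuliani proved that, under numerical hypotheses, a projective manifold of $\kn$-type is derived equivalent to a component of one of its moduli spaces of stable bundles, and that this component is again of $\kn$-type. We give a simpler proof. For each rank it starts from one explicit bundle on the square of a $K3$ surface, whatever the manifold and the first Chern class, and it reduces the existence of a universal family to one congruence. The argument also works under weaker hypotheses.
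\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A fine, compact, two-dimensional moduli space of stable bundles on a $K3$ surface is a $K3$ surface, and its universal bundle is the kernel of a derived equivalence. Bignami, Buelli, Mac\'ias Tarr\'io, Vacca and Zuliani \cite{BBMVZ} found an analogue of this fact for irreducible holomorphic symplectic (IHS) manifolds of $\kn$-type. The purpose of this note is to simplify the proof of their theorem.

The statement involves an invariant of a primitive class $w$ on such a manifold. Parallel transport to a Hilbert scheme $S^{[n]}$ takes $w$ to $v+m\delta$, with $v\in H^2(S,\ZZ)$ and $m$ prime to the divisibility $\dv(w)$. The class of $m$ in $(\ZZ/\dv(w)\ZZ)^*/\{\pm1\}$ is denoted by $\ell(w)$.

\begin{mainthm}[{\cite[Theorem 3.1]{BBMVZ}}]\label{thmA}
Let $Y$ be a projective IHS manifold of $\kn$-type, $n\ge2$, let $w\in\NS(Y)$ be primitive, and let $r$ be an integer. Suppose that we are in one of two cases.
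\begin{itemize}
\item \emph{Odd case:} $\dv(w)$ is odd, $r$ is positive and even, $[r/2]=\ell(w)$, and $\frac{w^2}{2r}+\frac r4(n-1)$ is a positive integer prime to $r$.
\item \emph{Even case:} $\dv(w)$ is even, $r\ge3$, $[r]=\ell(w)$, the number $\frac{w^2}{2r}+r(n-1)$ is a positive integer, and $\frac{w^2}{2r}$ is prime to $r$.
\end{itemize}
Then for some polarisation $H$ the moduli space $M_{Y,H}$ of Gieseker semistable sheaves has a connected component $X$ with the following properties.
\begin{enumerate}
\item $X$ is an IHS manifold of $\kn$-type.
\item The points of $X$ are $H$-slope stable modular vector bundles $E$ with
\[
\rk(E)=r^nn!,\qquad
c_1(E)=\begin{cases}r^{n-1}n!\,w&\text{in the odd case},\\ r^{n-1}n!\,w/2&\text{in the even case},\end{cases}
\qquad \Delta(E)=\frac{(r^nn!)^2}{12}c_2(Y).
\]
\item There is a universal family $\kE$ on $X\times Y$, and $\Phi_\kE\colon\D(X)\to\D(Y)$ is an equivalence.
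\end{enumerate}
\end{mainthm}

The surface case goes back to Mukai \cite{Muk}. In higher dimension, Verbitsky \cite{Ver} showed how to deform stable bundles along twistor lines, and O'Grady \cite{OG22} singled out the modular sheaves. These include all torsion-free sheaves whose discriminant is a multiple of $c_2(Y)$. Bottini \cite{Bot} and O'Grady \cite{OG26} have obtained IHS manifolds from moduli of such sheaves on fourfolds.

Extending work of Buskin \cite{Bus}, Markman \cite{Mar24} used twistor lines to produce twisted bundles on products of two manifolds of $\kn$-type. Kapustka and Kapustka \cite{KK} proved that these bundles induce twisted derived equivalences, and found fourfolds on which the twists vanish. The same bundles are the main tool of \cite{MSYZ,Zha}. We recall the result of Markman and Kapustka--Kapustka as Theorem~\ref{thm_markman}. It is the starting point of \cite{BBMVZ}, and it is also ours. To reach Theorem~\ref{thmA} from it, one must remove the twist on both factors while prescribing $c_1$, and prove that all the fibres are stable for one ample class. This plan is taken from \cite{BBMVZ}, but no result of that paper is used.

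\subsection*{Idea of proof}
In \cite{BBMVZ} the slope $\lambda=c_1(E)/\rk(E)$ is realised exactly on a Hilbert scheme. The $K3$ surface and the Mukai vector then depend on $w$, with different formulas in the two cases. This calls for normal forms of vectors of every divisibility, for the invariant $\ell$, and for Yoshioka's results on the dual $K3$ surface.

A projective bundle, however, only determines the slope \emph{modulo integral classes}. We show that, up to parallel transport and modulo integral classes, all the slopes in Theorem~\ref{thmA} are equal to
\[
\beta=\frac hr+\frac\delta2,\qquad h^2=2r.
\]
So the Mukai vector $(r,h,1)$ suffices for every $Y$ and $w$. Its moduli space is the $K3$ surface itself, its universal bundle comes from one short exact sequence, and its Hodge isometry is a reflection up to sign. Markman's bundle then has slope $\beta$ on both factors, modulo integral classes. Applying the reflection to $\lambda$ gives an algebraic class on $X$, a multiple of which is again congruent to $\beta$. This removes both twists.

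For stability we restrict the hyperholomorphic connection to the fibres, as in \cite{BBMVZ}, and finish with a trace argument in place of the Anchouche--Biswas theorem. To pass from a K\"ahler class to an ample one, we use that all the fibres embed in a fixed sum of line bundles. This replaces the Bogomolov inequality, the wall-crossing analysis and the Huybrechts--Boucksom criterion.

\subsection*{Corollaries}
We prove a single statement about $\lambda$, Theorem~\ref{thm_main}, which covers both cases and gives slightly more.

\begin{maincor}\label{corB}
Theorem~\ref{thmA} remains true if the conditions on $\ell(w)$ are replaced by $\gcd(r,\dv(w))=1$, and ``positive integer'' is replaced by ``integer''.
\end{maincor}

\subsection*{Structure of the paper}
Section~\ref{sec_kernel} recalls Markman's bundles and computes the one we need. Section~\ref{sec_lattice} contains the two lattice computations. Theorem~\ref{thmA} is proved in Section~\ref{sec_main}, and Section~\ref{sec_examples} gives examples. The two lemmas on stability are proved in the appendices.

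\subsection*{Notation}
We fix integers $n,r\ge2$ and put $R=r^nn!$. The Beauville--Bogomolov--Fujiki form is written $(x,y)$, with $x^2=(x,x)$. For an integral class $x$, the integer $\dv(x)\ge0$ generates the ideal $(x,H^2(Y,\ZZ))$. For a $K3$ surface $S$ we have $H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$ with $\delta^2=2-2n$. This lattice is even, and $\delta$ pairs evenly with all its elements. For a vector bundle $E$ we put
\[
\kappa(E)=\ch(E)\,e^{-c_1(E)/\rk E},\qquad \Delta(E)=2\rk(E)c_2(E)-(\rk(E)-1)c_1(E)^2.
\]
The component of $\kappa(E)$ in $H^4$ is $\kappa_2(E)=-\Delta(E)/(2\rk E)$. The class $\kappa(E)$ depends only on $\PP(E)$ and is defined for twisted bundles too. For $\kE$ on $X\times Y$, we write $\kE_x$ for its restriction to $\{x\}\times Y$.

\section{Hyperholomorphic Fourier--Mukai kernels}\label{sec_kernel}

\subsection{Markman's deformation theorem}
Let $Z$ be a compact hyperk\"ahler manifold with complex structures $I,J,K$. A holomorphic bundle on $(Z,I)$ is \emph{hyperholomorphic} if it has a Hermitian metric whose Chern curvature is of type $(1,1)$ for each of $I,J,K$.

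\begin{construction}[{\cite[Section 7]{Mar24}}]\label{constr}
Fix a $K3$ surface $S$ with $\Pic(S)=\ZZ h$, where $h$ is ample and $h^2=2r$. The moduli space $M$ of stable sheaves on $S$ with Mukai vector $(r,h,1)$ is a $K3$ surface \cite{Muk}. Let $\U$ be a universal bundle on $M\times S$; one is exhibited in Lemma~\ref{lem_explicit}. The Bridgeland--King--Reid equivalence turns $\U^{\boxtimes n}$ into a vector bundle $\U^{[n]}$ of rank $R$ on $M^{[n]}\times S^{[n]}$, and modulo integral classes
\begin{equation}\label{eq_c1}
\frac{c_1(\U^{[n]})}{R}\equiv\frac{c_1(\U)}{r}+\Bigl(\frac\delta2,\frac\delta2\Bigr).
\end{equation}
Let $\psi_\U\colon H^2(M,\QQ)\to H^2(S,\QQ)$ be the isometry given by the correspondence $\pm\kappa_2(\U)$, with the sign that preserves ample classes. Extend it to $\psi\colon H^2(M^{[n]},\QQ)\to H^2(S^{[n]},\QQ)$ by $\psi(\delta)=\delta$.
\end{construction}

\begin{thm}[Markman, Kapustka--Kapustka]\label{thm_markman}
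Let $Y$ be an IHS manifold of $\kn$-type and let $g\colon H^2(Y,\ZZ)\to H^2(S^{[n]},\ZZ)$ be a parallel transport operator. There are an IHS manifold $X$ of $\kn$-type and a twisted vector bundle $\kF$ on $X\times Y$ with the following properties.
\begin{enumerate}
\item The triple $(X,Y,\PP(\kF))$ is a deformation of $(M^{[n]},S^{[n]},\PP(\U^{[n]}))$. Parallel transport along this deformation is given by $g$ on the second factor, and it turns $\psi$ into a Hodge isometry $H^2(X,\QQ)\to H^2(Y,\QQ)$.
\item The bundle $\cEnd(\kF)$ is hyperholomorphic for the product of a hyperk\"ahler structure on $X$ and one on $Y$.
\item The correspondence $\kappa(\kF)\sqrt{\td_{X\times Y}}$ maps $H^k(X,\QQ)$ to $H^{4n-k}(Y,\QQ)$ for all $k$.
\item If $X$ and $Y$ are projective, then $\kF$ is the kernel of an equivalence of twisted derived categories.
\end{enumerate}
\end{thm}

The manifold $X$ comes from Markman's surjectivity lemma, recalled in \cite[Lemma 1.1]{MSYZ}. The deformation in (1) is that of \cite[Theorem 8.4]{Mar24}. It runs along a chain of twistor lines of products, and over each line it is defined by a hyperholomorphic connection on the endomorphism algebra. The last line gives (2). Property (3) is \cite[Lemma 4.1]{Mar24}, transported along the deformation, and (4) is \cite[Theorem 2.3]{KK}. See also the summary in \cite[Theorem 1.3]{MSYZ}.

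\subsection{An explicit universal bundle}
The isomorphism $M\cong S$ below is a classical instance of Mukai's reflection \cite{Muk}; compare \cite[Example 5.3.7]{HL}. The link between $\psi_\U$ and lattice reflections is due to Buskin \cite[Section 3]{Bus}.

\begin{lem}\label{lem_explicit}
In Construction~\ref{constr} we may take $M=S$ and choose $\U$ so that
\[
c_1(\U)=(h,h),\qquad \psi_\U(x)=-x+\frac{(x,h)}{r}\,h.
\]
\end{lem}

\begin{proof}
The line bundle $\kO_S(h)$ is very ample \cite{SD}, with $h^0=r+2$ and $h^1=0$. Let $W$ be the kernel of its evaluation map, so that $W_p=H^0(I_p(h))$ for $p\in S$. Let $D\subset S\times S$ be the diagonal. Evaluating sections on the second factor gives an exact sequence
\begin{equation}\label{eq_K}
0\longrightarrow\kK\longrightarrow\pr_1^*W\longrightarrow I_D\otimes\pr_2^*\kO_S(h)\longrightarrow0.
\end{equation}
As $D$ is smooth of codimension two, $\kK$ is locally free of rank $r$. Put $\U=\kK^\vee$. The fibre $\kK_p$ is the kernel of $W_p\otimes\kO_S\to I_p(h)$. Hence $H^0(\kK_p)=0$, the Mukai vector of $\U_p$ is $(r,h,1)$, and there is an exact sequence
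\[
0\longrightarrow\kO_S(-h)\longrightarrow W_p^\vee\otimes\kO_S\longrightarrow\U_p\longrightarrow\CC_p\longrightarrow0.
\]

A nonzero torsion-free quotient $Q$ of $\U_p$ is generically generated by global sections. So $c_1(Q)=mh$ with $m\ge0$, and $Q^{\vee\vee}$ is trivial if $m=0$. The latter is impossible, because $\Hom(\U_p,\kO_S)=H^0(\kK_p)=0$. Thus $m\ge1$, and $\U_p$ is slope stable. Since $\Ext^1(I_p(h),\kO_S)=H^1(I_p(h))^\vee=0$, we have $H^0(\U_p)=W_p^\vee$. So $p$ is the unique point at which $\U_p$ is not globally generated. The classifying map $S\to M$ is therefore an injective morphism of $K3$ surfaces, hence an isomorphism.

By \eqref{eq_K} we have $c_1(\U)=(h,h)$, and $\ch_2(\U)=\ch_2(\kK)$ differs from $[D]$ by classes pulled back from the factors. So $\kappa_2(\U)=\ch_2(\U)-c_1(\U)^2/2r$ acts on $H^2$ by $x\mapsto x-(x,h)h/r$. This map sends $h$ to $-h$, so $\psi_\U$ is its negative.
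\end{proof}

From now on we use this $\U$, and we put
\[
\Lambda=H^2(S^{[n]},\ZZ),\qquad\beta=\frac hr+\frac\delta2.
\]
Congruences between rational cohomology classes are taken modulo integral classes. By \eqref{eq_c1} and Lemma~\ref{lem_explicit}, the map $\psi$ is an involution of $\Lambda_\QQ$, and
\begin{equation}\label{eq_basic}
\frac{c_1(\U^{[n]})}{R}\equiv(\beta,\beta),\qquad\psi(\beta)=\beta,\qquad\psi(\gamma)\equiv(\gamma,h)\frac hr\quad\text{for }\gamma\in\Lambda.
\end{equation}
Here and below, a pair of classes on a product denotes the sum of their pull-backs.

\subsection{Removing the twist}
We use the following standard lifting criterion; compare \cite[Section 4]{Cal}.

\begin{lem}\label{lem_lift}
Let $P$ be a holomorphic $\PP^{R-1}$-bundle on a complex manifold $Z$, topologically isomorphic to $\PP(V)$ for a topological vector bundle $V$. Let $L$ be a holomorphic line bundle with $c_1(L)-c_1(V)\in R\,H^2(Z,\ZZ)$. Then $P\cong\PP(\kE)$ for a holomorphic vector bundle $\kE$ with $\det\kE\cong L$.
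\end{lem}

\begin{proof}
After tensoring $V$ with a topological line bundle, we may assume that $\det V$ is topologically $L$. Then the transition functions of the pair $(P,L)$ lift to a continuous cocycle through the covering homomorphism $\mathrm{GL}_R\to\mathrm{PGL}_R\times\CC^*$, $A\mapsto([A],\det A)$. A continuous lift of a holomorphic map through a covering is holomorphic.
\end{proof}

\begin{rmk}\label{rmk_untwist}
Suppose that in Theorem~\ref{thm_markman} we have $\PP(\kF)\cong\PP(\kE)$ with $\kE$ untwisted. Then $\kE$ and $\kF$ differ by a twisted line bundle, which is an exterior product because $\Pic(X\times Y)=\Pic(X)\oplus\Pic(Y)$. Hence (2), (3) and (4) hold for $\kE$, with untwisted categories in (4).
\end{rmk}

\subsection{From equivalences to components}
The next argument is well known, and is also the last step in \cite{BBMVZ}.

\begin{lem}\label{lem_component}
Let $X$ and $Y$ be smooth connected projective varieties, and let $H$ be ample on $Y$. Let $\kE$ be a vector bundle on $X\times Y$ such that $\Phi_\kE$ is an equivalence and every $\kE_x$ is $H$-slope stable. Then the classifying morphism $f\colon X\to M_{Y,H}$ is an isomorphism onto a connected component.
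\end{lem}

\begin{proof}
We have $\Ext^i(\kE_x,\kE_{x'})\cong\Ext^i(\CC_x,\CC_{x'})$. Taking $i=0$ shows that $f$ is injective, so $f(X)$ is closed and irreducible of dimension $\dim X$. Taking $i=1$ shows that the tangent spaces of $M_{Y,H}$ along $f(X)$ have this same dimension \cite[Corollary 4.5.2]{HL}. So $M_{Y,H}$ is smooth along $f(X)$, and $f(X)$ is a connected component. A bijective morphism of smooth connected complex varieties is an isomorphism.
\end{proof}

\section{Slopes modulo integral classes}\label{sec_lattice}

\subsection{Admissible slopes}
The group $\Lambda^\vee/\Lambda$ is cyclic of order $2n-2$, and $\delta/2$ represents its only element of order two. Hence
\begin{equation}\label{eq_half}
g(\delta/2)\equiv\delta/2\qquad\text{for every }g\in\mathrm{O}(\Lambda);
\end{equation}
compare \cite[Section 2.1]{KK}. Let $Y$ be of $\kn$-type, and identify $H^2(Y,\ZZ)$ with $\Lambda$ by any parallel transport operator.

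\begin{df}\label{def_adm}
A class $\lambda\in H^2(Y,\QQ)$ is \emph{$r$-admissible} if
\begin{enumerate}
\item[(i)] the class $a=r(\lambda-\delta/2)$ is integral and $\dv(a)$ is prime to $r$;
\item[(ii)] the number $s=\frac r2\lambda^2+\frac r4(n-1)$ is an integer prime to $r$.
\end{enumerate}
\end{df}

By \eqref{eq_half}, another identification changes $a$ by $r$ times an integral class, so admissibility does not depend on this choice. Substituting $\lambda=a/r+\delta/2$ gives
\begin{equation}\label{eq_s}
s=\frac{a^2}{2r}+\frac{(a,\delta)}2 .
\end{equation}

\subsection{A normal form}
We need Eichler's criterion \cite[Proposition 3.3]{GHS} only in divisibility one. It says that in an even lattice containing two orthogonal hyperbolic planes, any two vectors of divisibility one and equal square are related by an orientation-preserving isometry acting trivially on the discriminant group. Every such isometry of $\Lambda$ is a monodromy operator \cite[Theorem 9.1 and Lemma 9.2]{Mar11}.

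\begin{lem}\label{lem_normal}
If $\lambda\in H^2(Y,\QQ)$ is $r$-admissible, then $g(\lambda)\equiv\beta$ for some parallel transport operator $g\colon H^2(Y,\ZZ)\to\Lambda$.
\end{lem}

\begin{proof}
Keep the identification $H^2(Y,\ZZ)=\Lambda$. We look for $u\in a+r\Lambda$ with $u^2=2r$ and $\dv(u)=1$.

By Eichler's criterion, any vector of the unimodular lattice $H^2(S,\ZZ)\cong U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ can be moved into the first summand. So there are $e,f\in H^2(S,\ZZ)$, orthogonal to $a$, with $e^2=f^2=0$ and $(e,f)=1$. Write $\Lambda=\langle e,f\rangle\oplus\Lambda'$ as an orthogonal sum. Then $(a,\Lambda')=\dv(a)\ZZ$. The number $a^2/2r$ is an integer by \eqref{eq_s}, so by (i) there is $b\in\Lambda'$ with
\[
\frac{a^2}{2r}+(a,b)\equiv1\pmod r.
\]
For $k\in\ZZ$, the vector $u=a+r(b+e+kf)$ satisfies
\[
\frac{u^2}{2r}=\frac{a^2}{2r}+(a,b)+r\Bigl(\frac{b^2}2+k\Bigr),
\]
and we choose $k$ to make this equal to $1$. Now $\dv(u)$ divides $(u,f)=r$. It therefore divides $\dv(a)$ as well, and so $\dv(u)=1$.

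The class $h$ also has square $2r$ and divisibility one. Hence $g(u)=h$ for a monodromy operator $g$, and $g(\lambda)\equiv g(u/r+\delta/2)\equiv\beta$ by \eqref{eq_half}.
\end{proof}

\subsection{The reflected slope}

\begin{lem}\label{lem_reflect}
If $\lambda\in\Lambda_\QQ$ is $r$-admissible and $\lambda\equiv\beta$, then $j\psi(\lambda)\equiv\beta$ for some integer $j$.
\end{lem}

\begin{proof}
Write $\lambda=\beta+\gamma$ with $\gamma\in\Lambda$. Then $a=h+r\gamma$, and \eqref{eq_s} gives
\[
s=1+(\gamma,h)+r\,\frac{\gamma^2+(\gamma,\delta)}2\equiv1+(\gamma,h)\pmod r.
\]
By \eqref{eq_basic} it follows that
\[
\psi(\lambda)\equiv\beta+(\gamma,h)\frac hr\equiv s\,\frac hr+\frac\delta2 .
\]
Take for $j$ an odd inverse of $s$ modulo $r$. One exists: if $r$ is even then every inverse is odd, and if $r$ is odd then adding $r$ changes the parity.
\end{proof}

\section{Moduli spaces of bundles with admissible slope}\label{sec_main}

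\begin{thm}\label{thm_main}
Let $Y$ be a projective IHS manifold of $\kn$-type, and let $\lambda\in\NS(Y)_\QQ$ be $r$-admissible. Then for some polarisation $H$ the moduli space $M_{Y,H}$ has a connected component $X$ which is an IHS manifold of $\kn$-type. Its points are $H$-slope stable vector bundles $E$ with
\begin{equation}\label{eq_ch}
\ch(E)\sqrt{\td_Y}=R\,e^{\lambda},
\end{equation}
and it carries a universal bundle $\kE$ such that $\Phi_\kE\colon\D(X)\to\D(Y)$ is an equivalence.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm_markman} to the operator $g$ of Lemma~\ref{lem_normal}, obtaining $X$ and $\kF$. Identify $H^2(X,\ZZ)$ and $H^2(Y,\ZZ)$ with $\Lambda$ along the deformation. Then $\lambda\equiv\beta$, and $\psi=\psi^{-1}$ maps $\NS(Y)_\QQ$ isometrically onto $\NS(X)_\QQ$. In particular $X$ has a line bundle of positive square, so it is projective \cite[Theorem 3.11 and Erratum]{Huy}.

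By Lemma~\ref{lem_reflect} there is a class $\lambda'=j\psi(\lambda)\in\NS(X)_\QQ$ with $\lambda'\equiv\beta$. By \eqref{eq_basic}, the class $R(\pr_X^*\lambda'+\pr_Y^*\lambda)$ differs from $c_1(\U^{[n]})$ by $R$ times an integral class. It is thus integral and of type $(1,1)$, so it is the first Chern class of a line bundle $L$. Topologically $\PP(\kF)$ is $\PP(\U^{[n]})$. Lemma~\ref{lem_lift} now gives a vector bundle $\kE$ on $X\times Y$, algebraic by GAGA, with $\PP(\kE)\cong\PP(\kF)$ and $\det\kE\cong L$. In particular $c_1(\kE_x)=R\lambda$.

By Remark~\ref{rmk_untwist}, properties (2)--(4) of Theorem~\ref{thm_markman} hold for $\kE$. Applied to the class of a point, (3) says that $\kappa(\kE_x)\sqrt{\td_Y}$ lies in $H^0(Y,\QQ)$. This is \eqref{eq_ch}. By (4), the functor $\Phi_\kE$ is an equivalence, so every $\kE_x$ is simple. By (2) and Lemma~\ref{lem_stable}, all the $\kE_x$ are slope stable for one K\"ahler class. By Lemma~\ref{lem_ample}, they are all slope stable for one ample class $H$. Lemma~\ref{lem_component} then identifies $X$ with a connected component of $M_{Y,H}$, with universal bundle $\kE$.
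\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}]
Since $\ell(w)$ is the class of a unit, the hypotheses of Theorem~\ref{thmA} imply $\gcd(r,\dv(w))=1$ in both cases. So it is enough to prove Corollary~\ref{corB}.

In the odd case put $\lambda=w/r$. As $r$ is even, $a=w-\frac r2\delta$ is integral. We have $(a,x)\equiv(w,x)\pmod r$ for all integral $x$, which gives (i) of Definition~\ref{def_adm}. Condition (ii) is the hypothesis on $s=\frac{w^2}{2r}+\frac r4(n-1)$.

In the even case $r$ is odd, and we put $\lambda=w/2r$. The class $w/2$ has order two in the discriminant group, so $w/2\equiv\delta/2$ and $a=(w-r\delta)/2$ is integral. We have $2(a,x)\equiv(w,x)\pmod r$ for all integral $x$, which gives (i). By hypothesis $4s=\frac{w^2}{2r}+r(n-1)$ is an integer prime to $r$, and $rs$ is an integer by \eqref{eq_s}. As $r$ is odd, (ii) follows.

Theorem~\ref{thm_main} therefore applies in both cases. Since $\sqrt{\td_Y}=1+c_2(Y)/24+\cdots$, formula \eqref{eq_ch} gives $\rk(E)=R$, $c_1(E)=R\lambda$ and $\kappa_2(E)=-R\,c_2(Y)/24$. Hence $\Delta(E)=R^2c_2(Y)/12$, and in particular $E$ is modular \cite[Section 1]{OG22}.
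\end{proof}

\section{Examples}\label{sec_examples}

For $n=2$, the four polarisation types discussed in \cite[Section 4]{BBMVZ} correspond to
\[
(w^2,\dv(w),r,s)=(2,1,2,1),\quad(6,2,3,1),\quad(22,2,11,3),\quad(38,2,19,5).
\]

Corollary~\ref{corB} also covers polarisation types outside Theorem~\ref{thmA}. Let $n=6$ and $w=5v+2\delta$, where $v\in H^2(S,\ZZ)$ has square $2$. Then $w^2=10$, $\dv(w)=5$ and $\ell(w)=[2]$. The only positive even $r$ prime to $5$ for which $s=\frac5r+\frac{5r}4$ is an integer is $r=2$, and then $[r/2]\ne\ell(w)$. So Theorem~\ref{thmA} does not apply to $w$. But $s=5$ is odd, so Corollary~\ref{corB} does. It gives a component of $K3^{[6]}$-type parametrising stable bundles of rank $2^6\cdot6!$ and slope $w/2$.

\appendix

\section{Stability of the fibres}

We use the Kobayashi--L\"ubke theorem in the following form \cite[Chapter V, Theorem 8.3 and its proof]{Kob}. Suppose that the curvature of a Hermitian holomorphic bundle on a compact K\"ahler manifold is pointwise orthogonal to the K\"ahler form. Then every saturated subsheaf has degree at most $0$, and it is a direct summand if its degree is $0$.

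The first paragraph of the next proof follows \cite[Appendix A]{BBMVZ}. The splitting argument in the second paragraph also occurs in \cite[proof of Theorem 2.18]{HS}.

\begin{lem}\label{lem_stable}
Let $X$ and $Y$ be compact hyperk\"ahler manifolds, and let $\omega$ be the K\"ahler form of $(Y,I)$. Let $\kE$ be a holomorphic bundle on $X\times Y$ such that $\cEnd(\kE)$ is hyperholomorphic for the product structure. If $E=\kE_x$ is simple, then it is $\omega$-slope stable.
\end{lem}

\begin{proof}
The submanifold $\{x\}\times Y$ is complex for $J$, so the restricted metric on $\cEnd(E)=E\otimes E^\vee$ has $J$-invariant curvature. Since $J$ is an isometry that sends $\omega$ to $-\omega$, this curvature is pointwise orthogonal to $\omega$.

Suppose that $F\subset E$ is saturated, with $0<\rk F<\rk E$ and $\mu_\omega(F)\ge\mu_\omega(E)$. Then $F\otimes E^\vee$ is a saturated subsheaf of $E\otimes E^\vee$ of nonnegative degree. So there is a retraction $\pi\colon E\otimes E^\vee\to F\otimes E^\vee$. Taking the trace of $\pi$ over the factor $E^\vee$ gives a map $E\to F$ which is multiplication by $\rk E$ on $F$. Thus $F$ is a direct summand of $E$, and $E$ is not simple.
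\end{proof}

\section{From K\"ahler classes to polarisations}

Openness of slope stability is known in many forms; see \cite[Section 3]{GKP}. For the fibres of one bundle it has the following direct proof. The idea of projecting to $\NS(Y)_\RR$ at the end is from \cite[Appendix B]{BBMVZ}.

\begin{lem}\label{lem_ample}
Let $Y$ be a projective IHS manifold of dimension $2n$, let $X$ be a connected projective variety, and let $\kE$ be a vector bundle on $X\times Y$. If all the $\kE_x$ are slope stable for a K\"ahler class $\omega$, then they are all slope stable for some ample class $H$.
\end{lem}

\begin{proof}
Let $\Xi\subset\NS(Y)$ be the set of classes $\rk(F)c_1(\kE_x)-\rk(\kE)c_1(F)$, where $x\in X$ and $F\subset\kE_x$ has $0<\rk F<\rk\kE$. For a K\"ahler class $\alpha$, Fujiki's relation gives $\int_Y\xi\,\alpha^{2n-1}=c\,(\alpha,\alpha)^{n-1}(\xi,\alpha)$ with $c>0$. So all the $\kE_x$ are $\alpha$-slope stable if and only if $(\xi,\alpha)>0$ for all $\xi\in\Xi$.

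A sufficiently ample twist of $\kE^\vee$ is globally generated. Hence there are a line bundle $A$ on $Y$ and an integer $N$ such that every $\kE_x$ embeds in $A^{\oplus N}$. This sum is semistable for every K\"ahler class $\alpha$, so $(c_1(F),\alpha)\le\rk(F)\,(c_1(A),\alpha)$. Therefore the function $(-,\alpha)$ is bounded below on $\Xi$.

The K\"ahler cone is open, so $\omega=\alpha_1+\dots+\alpha_m$ for some K\"ahler classes $\alpha_i$ forming a basis of $H^{1,1}(Y,\RR)$. Choose $C>0$ with $(\xi,\alpha_i)\ge-C$ for all $\xi\in\Xi$ and all $i$. Let $B$ be the set of classes $\sum t_i\alpha_i$ with $\frac12<t_i<2$. If $\xi\in\Xi$ satisfies $(\xi,\alpha)\le0$ for some $\alpha\in B$, then
\[
-C\le(\xi,\alpha_i)\le4mC\qquad\text{for all }i.
\]
Only finitely many $\xi\in\Xi$ satisfy these bounds, and each of them is positive on $\omega$. So $\omega$ has an open neighbourhood $V\subset B$ on which every $\xi\in\Xi$ is positive.

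Since $Y$ is projective, the form is nondegenerate on $\NS(Y)_\RR$. Let $V'$ be the orthogonal projection of $V$ to this subspace; it is open in $\NS(Y)_\RR$. The projection preserves pairings with $\NS(Y)$. It also preserves degrees on curves, because integration over a curve is the pairing with a rational $(1,1)$-class. So every $\xi\in\Xi$ is positive on $V'$, and $V'$ consists of nef classes. By Kleiman's theorem the interior of the nef cone is the ample cone, so $V'$ consists of ample classes. Take for $H$ a positive integral multiple of a rational point of $V'$ that lies in $\NS(Y)$.
\end{proof}

\end{document}
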